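\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{ourtheorem}{Theorem}
\newtheorem{ourcorollary}[ourtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\stm}{\setminus}
\newcommand{\sbst}{\subseteq}
\newcommand{\whp}{w.h.p.\ }
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Ex}{\mathbb E}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\aut}{aut}

\title[Sharp thresholds for vertex games]{Sharp thresholds for Maker-Breaker games on vertex sets of random graphs and hypergraphs}
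\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $(1:b)$ vertex $H$-game, Maker and Breaker claim vertices of a graph, and Maker wins if his vertices span a copy of $H$. Kronenberg, Mond and Naor found the order of the threshold for this game on $G(n,p)$ when $H$ is a clique or a cycle, and asked whether the threshold is sharp. We prove that it is, for every fixed bias, except in the unbiased triangle game. More generally, for a strictly $1$-balanced $H$, the game has a sharp threshold of order $n^{-1/m_1(H)}$ if and only if Maker wins on no graph of maximum density at most $m_1(H)$. We also show that at this threshold the expected number of $H$-copies containing a vertex is $\Theta((b+1)^{v(H)})$, with constants independent of $H$. The same results hold on the random $k$-uniform hypergraph. This proves a conjecture of Larcher up to the convergence of the threshold constant, and shows that Maker starts winning the unbiased game at $\Theta(2^kn/k)$ edges, a factor of order $k$ below the $2$-colorability threshold.
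\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An $(a:b)$ \emph{Maker-Breaker game} is given by a finite set, the \emph{board}, and a family of its subsets, the \emph{winning sets}. In each round Maker claims $a$ free elements of the board, and then Breaker claims $b$ of them (or all that remain). Maker wins if he claims an entire winning set, and otherwise Breaker wins. We say that a player \emph{wins} a game if he has a winning strategy in it. For background see the book of Beck~\cite{BeckBook}.

Games on the binomial random graph $G(n,p)$ were first studied by Stojakovi\'c and Szab\'o~\cite{SS}. For the game in which the players claim edges and Maker wants a copy of a fixed graph $H$, the order of the threshold probability was found for most $H$ by Nenadov, Steger and Stojakovi\'c~\cite{NSS}. Kronenberg, Mond and Naor~\cite{KMN} then introduced the \emph{vertex $H$-game} on a graph $G$. Its board is $V(G)$, and its winning sets are the vertex sets of the $H$-copies in $G$.

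We need the usual density parameters. Let $m(F)$ be the maximum of $e(J)/v(J)$ over the nonempty subgraphs $J\sbst F$, and let $m_1(H)$ be the maximum of $e(J)/(v(J)-1)$ over the subgraphs $J\sbst H$ with at least two vertices. The graph $H$ is \emph{strictly $1$-balanced} if only $J=H$ attains the latter maximum. Cliques and cycles are examples.

\begin{theorem}[Kronenberg, Mond and Naor~\cite{KMN}]\label{thm:KMN}
Let $H$ be $K_k$ or $C_k$, where either $k\ge4$ and $b\ge1$, or $k=3$ and $b\ge2$. There are $c,C>0$ such that the $(1:b)$ vertex $H$-game on $G(n,p)$ is \whp won by Breaker if $p\le cn^{-1/m_1(H)}$, and by Maker if $p\ge Cn^{-1/m_1(H)}$.
\end{theorem}

Here \whp means with probability tending to $1$ as $n\to\infty$. The unbiased triangle game is excluded because Maker wins it on a fixed graph of maximum density $10/7<m_1(K_3)$, and its threshold is coarse~\cite{KMN}. The order $n^{-1/m_1(H)}$ is also that of the threshold for the vertex Ramsey property, found by \L uczak, Ruci\'nski and Voigt~\cite{LRV}. Friedgut and Krivelevich~\cite{FK} proved that the Ramsey threshold is sharp for a large class of graphs.

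We say that a game has a \emph{sharp threshold} $p^*=p^*(n)$ if, for every fixed $\eps>0$, \whp Breaker wins for $p\le(1-\eps)p^*$ and \whp Maker wins for $p\ge(1+\eps)p^*$. Question~9.1 of~\cite{KMN} asks whether the $K_k$-game has a sharp threshold at $n^{-2/k}$ for all large $k$, whether this holds from $k=4$ onwards, and whether other $H$-games have sharp thresholds.

Larcher~\cite{Lar} met the same problem on the random $k$-uniform hypergraph $G^{(k)}(n,p)$, where the players claim vertices and the winning sets are the edges.

\begin{theorem}[Larcher~\cite{Lar}]\label{thm:Lar}
Let $a\le b$ and $k\ge a+2$. There are $c,C>0$ such that the $(a:b)$ game on $G^{(k)}(n,p)$ is \whp won by Breaker if $p\le cn^{1-k}$, and by Maker if $p\ge Cn^{1-k}$.
\end{theorem}

For all other values of $a,b,k$ the threshold is coarse. In the range of Theorem~\ref{thm:Lar}, Larcher conjectured a sharp threshold of the form $Cn^{1-k}$. He noted that Friedgut's proof of sharpness for hypergraph colorability does not carry over to the game.

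\subsection{Sharp thresholds}
Our first result says that a win for Maker on a fixed sparse graph, as in the unbiased triangle game, is the only obstacle to a sharp threshold of the expected order.

\begin{definition}
A strictly $1$-balanced graph $H$ on at least three vertices is \emph{$b$-global} if Breaker wins the $(1:b)$ vertex $H$-game on every graph $F$ with $m(F)\le m_1(H)$.
\end{definition}

\begin{ourtheorem}\label{thm:sharp}
Let $H$ be a strictly $1$-balanced graph on at least three vertices and let $b\ge1$. For the $(1:b)$ vertex $H$-game on $G(n,p)$ the following are equivalent.
\begin{enumerate}[(i)]
\item $H$ is $b$-global.
\item For some constant $c>0$, \whp Breaker wins when $p=cn^{-1/m_1(H)}$.
\item The game has a sharp threshold $p^*=\Theta(n^{-1/m_1(H)})$.
\end{enumerate}
These conditions hold for all the games of Theorem~\ref{thm:KMN}, and for every $H$ if $b\ge e(H)$.
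\end{ourtheorem}

The threshold is the same if Breaker moves first. As is usual for results based on Friedgut's method~\cite{Fri}, the proof does not show that $p^*n^{1/m_1(H)}$ converges.

\subsection{The location of the threshold}
For a graph $H$ with $k$ vertices and $\aut(H)$ automorphisms, put
\[
d(p)=\frac{k\,n^{k-1}p^{e(H)}}{\aut(H)}.
\]
This is asymptotically the expected number of $H$-copies containing a given vertex. For $H=K_k$, Breaker's side was proved in~\cite{KMN} for $d(p)<1/(k-1)!$, and Maker's side for $d(p)$ exponentially large in $k$. We determine the critical value up to a factor depending only on the bias.

\begin{ourtheorem}\label{thm:location}
For every $b\ge1$ there are $c,C>0$ such that for every $b$-global graph $H$, and all sufficiently large $n$,
\[
c\,(b+1)^{v(H)}\le d(p^*)\le C\,(b+1)^{v(H)}.
\]
\end{ourtheorem}

For cliques we obtain the answer to Question~9.1 of~\cite{KMN}. The threshold is sharp from $k=4$ onwards, but it is never located at $n^{-2/k}$.

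\begin{ourcorollary}\label{cor:clique}
For all $k\ge4$ and $b\ge1$, the $(1:b)$ vertex $K_k$-game has a sharp threshold $p^*$, and $\liminf_{n\to\infty}p^*n^{2/k}>1$. Moreover, for all sufficiently large $n$,
\[
p^*=\left(1+\frac2k\ln\frac{(b+1)k}{\ee}+O_b\Big(\frac{\ln^2k}{k^2}\Big)\right)n^{-2/k}.
\]
\end{ourcorollary}

\subsection{Random hypergraphs}
The next theorem proves Larcher's conjecture in its entire range, except that the constant is allowed to depend on $n$.

\begin{ourtheorem}\label{thm:hyper}
Let $a\le b$ and $k\ge a+2$. The $(a:b)$ game on $G^{(k)}(n,p)$ has a sharp threshold $p^*=\Theta(n^{1-k})$. If $a=1$, then for all sufficiently large $n$,
\[
c\,\frac{(b+1)^k}{k}\,n\le p^*\binom nk\le C\,\frac{(b+1)^k}{k}\,n,
\]
where $c,C>0$ depend only on $b$.
\end{ourtheorem}

In Theorems~\ref{thm:KMN} and~\ref{thm:Lar}, Maker's side is proved by showing that he wins however he plays. This is far from what happens at the threshold. Achlioptas and Moore~\cite{AM} showed that the random $k$-uniform hypergraph is \whp $2$-colorable up to $(2^{k-1}\ln2-O(1))n$ edges, so Maker wins the unbiased game with fewer edges by a factor of order $k$. By Lemmas~\ref{lem:coupling} and~\ref{lem:clusters} below, the same comparison holds for $H$-games, if we leave $o(n)$ vertices uncolored.

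\subsection{Organization of the paper}
Section~\ref{sec:pre} contains the preliminaries. In Section~\ref{sec:sharp} we prove sharpness. The main point is that a bounded configuration which helps Maker, however large it is, can be replaced by a head start of a single vertex in a tree-like configuration. In Section~\ref{sec:location}, which is independent of Section~\ref{sec:sharp}, we give strategies for both players. They rest on a pseudorandomness property that can be restored each time the number of free vertices is halved. The main results are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:concluding} lists open problems.

\section{Preliminaries}\label{sec:pre}

We treat the two models together. From now on a \emph{graph} is an $r$-uniform hypergraph, $G(n,p)$ is the binomial random graph on $[n]$, and $K_R$ is the complete graph on the set $R$. The graph $H$ has $k\ge3$ vertices, and either $r=2$ and $H$ is strictly $1$-balanced, or $r=k$ and $H$ is a single edge. All the definitions above make sense in both cases.

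We use freely the standard facts that extra vertices never harm a player, and that vertices lying in no winning set do not affect the outcome.

\subsection{Strictly $1$-balanced graphs}
For a graph $F$ let $\varphi(F)=v(F)-e(F)/m_1(H)$. If $p=\Theta(n^{-1/m_1(H)})$, then the expected number of copies of a fixed $F$ in $G(n,p)$ is $\Theta(n^{\varphi(F)})$. We have
\[
\varphi(F\cup F')=\varphi(F)+\varphi(F')-\varphi(F\cap F').
\]
The value of $\varphi$ on $H$ and on a single vertex is $1$, and there is $\kappa=\kappa(H)>0$ such that
\begin{equation}\label{eq:kappa}
\varphi(J)\ge1+\kappa\quad\text{for every $J\subsetneq H$ with $v(J)\ge2$.}
\end{equation}
In particular $H$ is connected.

Call $F$ \emph{sparse} if $m(F)\le m_1(H)$, that is, if $\varphi\ge0$ on all its subgraphs. Call it \emph{light} if $\varphi\ge1$ on all its nonempty subgraphs. The graph $H$ is light, and so is the union of two light graphs sharing at most one vertex. For $p=\Theta(n^{-1/m_1(H)})$, \whp $G(n,p)$ contains any given light graph, and does not contain any given graph that is not sparse~\cite[Theorem~3.4]{JLR}.

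\subsection{Probabilistic tools}
For an increasing family $\A$ of graphs on $[n]$, write $\mu_\A(p)=\Pr[G(n,p)\in\A]$. The Margulis-Russo formula says that $\mu_\A'(p)$ is the sum, over all possible edges, of the probability that the edge is pivotal for $\A$. By the mean value theorem,
\begin{equation}\label{eq:mvt}
\text{some $p'\in[p,(1+\eps)p]$ satisfies}\quad p'\mu_\A'(p')\le\frac{1-\mu_\A(p)}{\ln(1+\eps)}.
\end{equation}
The following result of Hatami extends work of Friedgut and Bourgain~\cite{Fri}.

\begin{theorem}[{\cite[Section 2.1]{Hat}}]\label{thm:Hat}
For all $K,\delta,\eta>0$ there is $s$ with the following property. If $\A$ is increasing, $p\le1/2$, $\mu_\A(p)\ge\delta$ and $p\mu_\A'(p)\le K$, then some set $S$ of at most $s$ edges satisfies $\Pr[G(n,p)\cup S\in\A]\ge1-\eta$.
\end{theorem}

We also use the inequalities of Harris and of Efron and Stein, the Chernoff bound $\Pr[X\ge x]\le(\ee\,\Ex X/x)^x$ for binomial $X$, and the following form of the bounded differences inequality.

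\begin{theorem}[see, e.g., \cite{War}]\label{thm:BD}
Let $X$ be a function of independent Bernoulli variables with mean $\pi$. Suppose that changing the $i$th variable changes $X$ by at most $\omega_i\le\rho$. Then for every $x>0$,
\[
\Pr[|X-\Ex X|\ge x]\le2\exp\left(-\frac{x^2}{2\pi\sum_i\omega_i^2+\rho x}\right).
\]
\end{theorem}

\subsection{Intersecting $H$-copies}
In this subsection $G\sim G(n,p)$ with $p=\Theta(n^{-1/m_1(H)})$. Two distinct $H$-copies \emph{overlap} if they share at least two vertices. By~\eqref{eq:kappa}, their union then has $\varphi\le1-\kappa$. A copy in $G$ is \emph{solitary} if it overlaps no other copy in $G$.

\begin{lemma}\label{lem:coupling}
Let $\cH$ contain each $k$-subset of $[n]$ independently with probability $\pi=k!\,p^{e(H)}/\aut(H)$. One can couple $G$ and $\cH$ so that $\cH$ contains the vertex sets of all solitary copies. Moreover, \whp there are $(1+o(1))d(p)n/k$ solitary copies.
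\end{lemma}

\begin{proof}
Go through the $H$-copies in $K_{[n]}$ in a fixed order. Skip a copy if it shares an edge with a copy already accepted, and otherwise accept it if and only if it lies in $G$. Given the history, the edges of the accepted copies are present and the other edges are conditioned on a decreasing event. By Harris's inequality, each copy is accepted with conditional probability at most $p^{e(H)}$. Hence the accepted copies can be coupled inside a family containing each copy independently with probability $p^{e(H)}$. Every solitary copy is accepted, and every $k$-set carries $k!/\aut(H)$ copies, which gives the coupling.

By the second moment method, \whp $G$ has $(1+o(1))d(p)n/k$ copies of $H$. The expected number of overlapping pairs is $O(n^{1-\kappa})$.
\end{proof}

\begin{lemma}\label{lem:clusters}
W.h.p.\ $G$ has a sparse subgraph $F$ on $o(n)$ vertices such that every $H$-copy of $G$ not contained in $F$ is solitary and has at most one vertex in $V(F)$.
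\end{lemma}

\begin{proof}
Start with $F$ empty and repeat the following steps for as long as possible.
\begin{enumerate}[(A)]
\item Add to $F$ a copy that is not contained in $F$ and has at least two vertices in $V(F)$.
\item If (A) is impossible, add two overlapping copies that are not both contained in $F$.
\end{enumerate}
At the end, the copies not contained in $F$ are as required. In a step (B) neither copy is contained in $F$, since otherwise (A) would apply to the other one. So each of them has at most one vertex in $V(F)$.

We claim that a component $K$ of $F$ formed by $j$ steps satisfies $1-\varphi(K)\ge\kappa(j+1)/2$. Suppose that the last of these steps met the components $K_1,\dots,K_u$. In a step (A), the new copy meets each $K_h$ in a subgraph with $\varphi\ge1$, and with $\varphi\ge1+\kappa$ if $u=1$. In a step (B), the added graph has $\varphi\le1-\kappa$ and meets $F$ in an edgeless graph on at least $u$ vertices. In both cases, by induction,
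\[
1-\varphi(K)\ge\sum_{h=1}^u(1-\varphi(K_h))+\kappa\mathbf 1_{u\le1}\ge\frac{\kappa(j-1+u)}2+\kappa\mathbf 1_{u\le1}\ge\frac{\kappa(j+1)}2.
\]

A step meets at most $k$ components. Hence the first component with $j>2/\kappa$ would have bounded size and negative $\varphi$, and \whp $G$ has no such subgraph. So \whp all components have bounded size, and they are therefore sparse. Each has $\varphi\le1-\kappa$, so by Markov's inequality there are \whp $o(n)$ of them.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

In this section we consider the $(a:b)$ vertex $H$-game in two cases: either $a=1$ and $H$ is $b$-global, or $H$ is a single edge. The parameter $n$ may run through any infinite set of integers. Our goal is the following.

\begin{proposition}\label{prop:boost}
Let $\delta,\eps>0$ and $j\ge0$ be fixed, and let $p=\Theta(n^{-1/m_1(H)})$. Suppose that Maker wins on $G(n,p)$ with probability at least $\delta$. Then \whp Maker wins on $G(n,(1+\eps)^3p)$, even if Breaker may claim any $j$ vertices before the game starts.
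\end{proposition}

\subsection{A head start of one vertex}
We say that Maker wins \emph{from $z$} if he wins when he owns the vertex $z$ in advance and also moves first.

\begin{lemma}\label{lem:gadget}
Under the assumptions of Proposition~\ref{prop:boost}, for every $\eta>0$ there is $s$ such that the following holds for large $n$. There are a light graph $Z$ on at most $s$ vertices of $[n]$ and a vertex $z\in V(Z)$ such that, for $G\sim G(n,(1+\eps)p)$, Maker wins on $G\cup Z$ from $z$ with probability at least $1-\eta$.
\end{lemma}

\begin{proof}
Applied to Maker's win itself, Theorem~\ref{thm:Hat} could simply return a large clique. We therefore modify the property. Call a graph \emph{locally sparse} if all its subgraphs on at most $h(n)$ vertices are sparse, where $h(n)\to\infty$ so slowly that \whp $G$ is locally sparse. Let $\A$ be the increasing family of graphs having a locally sparse spanning subgraph on which Maker wins. Then $\mu_\A(p)\ge\delta-o(1)$. By~\eqref{eq:mvt}, Theorem~\ref{thm:Hat} and monotonicity, there is a nonempty set $R\sbst[n]$ of constant size such that
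\begin{equation}\label{eq:booster}
\Pr[G\cup K_R\in\A]\ge1-\eta/4.
\end{equation}
For large $n$, this event gives a graph $G'\sbst G\cup K_R$ on which Maker wins and for which $G'[R]$ is sparse.

\medskip\noindent\textbf{Case 1: $a=1$ and $H$ is $b$-global.}
A \emph{petal} is an $H$-copy in $G$ with exactly one vertex in $R$, called its \emph{root}. The following hold w.h.p.
\begin{enumerate}[(a)]
\item Every $H$-copy in $G\cup K_R$ with at least two vertices in $R$ lies inside $R$.
\item Distinct petals are vertex disjoint outside $R$.
\end{enumerate}
Indeed, the expected number of copies violating (a) whose vertices in $R$ induce a given $J\subsetneq H$ is $O(n^{1-\varphi(J)})=O(n^{-\kappa})$. The expected number of pairs violating (b) is $O(n^{(1-\kappa)-1})$ for equal roots and $O(n^{1-2})$ for distinct roots. The expected number of petals is $O(1)$, so for some constant $D$ there are at most $D$ petals with probability at least $1-\eta/4$.

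The \emph{outer game} has board $[n]\stm R$. Its winning sets are the vertex sets of the $H$-copies of $G$ that avoid $R$, and the sets $V(P)\stm R$ for all petals $P$. If (a) holds and $G\cup K_R\in\A$, then Maker wins the outer game. Otherwise Breaker would win both the outer game and the game on the sparse graph $G'[R]$. By always answering on the board where Maker has just played, he would win on $G'$.

Thus, with probability at least $1-\eta$, Maker wins the outer game, (b) holds, and there are at most $D$ petals. By averaging, there is a family $\cP$ of at most $D$ possible petals, disjoint outside $R$, such that Maker wins the outer game with probability at least $1-\eta$ conditionally on $\cP$ being the family of all petals.

This conditioning says that the edges of $\cP$ are present and that the other edges satisfy a decreasing event. Consider the game whose winning sets are the sets $V(P)\stm R$ for $P\in\cP$, and the vertex sets of the $H$-copies of $G\cup\bigcup\cP$ that avoid $R$. Under the conditioning it coincides with the outer game, and Maker's win in it is an increasing event in the other edges. By Harris's inequality, he wins it with unconditional probability at least $1-\eta$.

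Fix $z\in R$, and let $Z$ consist of $z$ and the members of $\cP$, each with its root replaced by $z$. These copies share only $z$, so $Z$ is light. Once Maker owns $z$, claiming any winning set of the last game gives him an $H$-copy in $G\cup Z$.

\medskip\noindent\textbf{Case 2: $H$ is a single edge.}
Let $T_1,\dots,T_u$ be all the sparse graphs with vertex set $R$. Call an injection $\sigma\colon R\to[n]$ \emph{useful} if Maker wins on $G\cup\sigma(T_i)$ for some $i$. By~\eqref{eq:booster} and symmetry, each injection is useful with probability at least $1-\eta/4$. So with probability at least $1-\eta/2$, at least half of the injections are useful. For such a $G$ there is an $i$ for which a uniformly placed copy of $T_i$ creates a win for Maker with probability at least $1/(2u)$.

Let $T$ be the disjoint union of $D$ copies of each $T_i$, where $D$ is a large constant. Independent random placements of these copies are \whp disjoint. Hence Maker wins on $G\cup T$ with probability at least $1-\eta$ if $T$ is placed at random, and by symmetry also if its placement is fixed.

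Since $T$ is sparse, each of its components $K$ satisfies $(k-1)e(K)\le v(K)$. So each component of the vertex-edge incidence graph of $T$ has at most one cycle. Fix $z\notin V(T)$. On each of these cycles choose an incidence $x\in f$, and replace the edge $f$ by $(f\stm\{x\})\cup\{z\}$. The resulting graph $Z$ on $V(T)\cup\{z\}$ has an acyclic incidence graph, so it is light. Whenever Maker wins on $G\cup T$, he wins on $G\cup Z$ from $z$.
\end{proof}

\subsection{Deleting vertices}
In the real game Breaker gets to answer the move $z$. The next lemma shows that his answer does not matter. It is essential that $\eta$ does not depend on the size of $Z$. We write $G-Y$ for the graph on $[n]$ obtained from $G$ by deleting all edges that meet $Y$.

\begin{lemma}\label{lem:robust}
For all $K,\eps,\eta'>0$ and $j\ge1$ there is $\eta>0$ such that the following holds for every $s$ and all sufficiently large $n$. Let $p\le Kn^{-1/m_1(H)}$ and let $Z$ be a graph on at most $s$ vertices of $[n]$. Let $\B$ be an increasing family with $\mu_\B(p)\ge1-\eta$, such that whether $G\in\B$ is determined by the set of $H$-copies in $G\cup Z$. Then with probability at least $1-\eta'$, the graph $G\sim G(n,(1+\eps)p)$ satisfies $G-Y\in\B$ for all $Y\sbst[n]\stm V(Z)$ with $|Y|\le j$.
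\end{lemma}

\begin{proof}
Let $\B_1$ be the family of all $G$ with $G-y\in\B$ for every $y\notin V(Z)$. It is again increasing and determined by the $H$-copies in $G\cup Z$. So it suffices to treat $j=1$ and to iterate, with $(1+\eps)^{1/j}$ in place of $1+\eps$.

Take $p'$ as in~\eqref{eq:mvt}, so that $p'\mu_\B'(p')\le\eta/\ln(1+\eps)$, and let $G\sim G(n,p')$. We show that $\Pr[G\notin\B_1]\le\eta'$. For $v\in V(H)$, let $X_v$ count the embeddings of $H\stm v$ into $G\cup Z$, and put
\[
\lambda=\sum_{v\in V(H)}X_v\,(p')^{\deg_H(v)}.
\]
Embeddings avoiding $V(Z)$ contribute at most $k((1+\eps)K)^{e(H)}$ to $\Ex\lambda$. Those in which the vertices mapped into $V(Z)$ induce a given nonempty $J\sbst H$ contribute $O_s(n^{-\varphi(J)})=o(1)$. Hence there is a constant $\Lambda$, independent of $s$ and $\eta$, such that $\Pr[\lambda>\Lambda]\le\eta'/2$ for large $n$.

Fix $y\notin V(Z)$, and let $\lambda_y\le\lambda$ be the same sum restricted to embeddings avoiding $y$. Condition on $G-y$, which determines $\lambda_y$, and suppose that $\lambda_y\le\Lambda$ and $G-y\notin\B$. By Harris's inequality, the conditional probability that $y$ lies in no $H$-copy of $G\cup Z$ is at least $\ee^{-2\Lambda}$. In that event $G\cup Z$ and $(G-y)\cup Z$ have the same $H$-copies, so $G\notin\B$. Therefore $\theta=\Pr[G\in\B\mid G-y]$ satisfies $1-\theta\ge\ee^{-2\Lambda}$. The Efron-Stein inequality, applied to the possible edges $f$ at $y$, now gives
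\[
\theta\le\ee^{2\Lambda}\theta(1-\theta)\le\ee^{2\Lambda}p'\sum_{f\ni y}\Pr[f\text{ is pivotal for }\B\mid G-y].
\]
We take expectations and sum over $y$. Each edge is counted at most $r$ times, so
\[
\Pr[G\in\B\stm\B_1,\ \lambda\le\Lambda]\le r\ee^{2\Lambda}p'\mu_\B'(p').
\]
Altogether $\Pr[G\notin\B_1]\le\eta+\eta'/2+r\ee^{2\Lambda}\eta/\ln(1+\eps)$, which is at most $\eta'$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:boost}]
Fix $\eta'>0$. Take $\eta$ from Lemma~\ref{lem:robust}, with $j+b$ in place of $j$ and $(1+\eps)p$ in place of $p$. Then take $Z$ and $z$ from Lemma~\ref{lem:gadget}. Let $G\sim G(n,(1+\eps)^2p)$. By the two lemmas and symmetry, any fixed copy $(Z',z')$ of $(Z,z)$ in $K_{[n]}$ has the following property with probability at least $1-\eta'$.
\begin{itemize}
\item[$(*)$] For every set $Y$ of at most $j+b$ vertices outside $V(Z')$, Maker wins on $(G-Y)\cup Z'$ from $z'$.
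\end{itemize}

A \emph{bouquet} is the union of $b+1$ copies of $Z$ that share the vertex $z$, its \emph{center}, and are otherwise disjoint. The disjoint union of $j+1$ bouquets is a light graph of bounded size. So \whp it appears in a graph $G_1\sim G(n,\eps p)$ independent of $G$. Expose $G_1$ and fix one such subgraph. With probability at least $1-(j+1)(b+1)\eta'$, all its $(j+1)(b+1)$ copies of $Z$ satisfy $(*)$.

In this case Maker wins on $G\cup G_1$. One bouquet avoids Breaker's $j$ initial vertices, and Maker claims its center. After Breaker's answer, some copy $Z'$ in this bouquet contains none of Breaker's vertices. Maker now applies $(*)$, with $Y$ the set of Breaker's vertices. Finally, $G\cup G_1$ can be coupled inside $G(n,(1+\eps)^3p)$, and $\eta'$ was arbitrary.
\end{proof}

\section{The location of the threshold}\label{sec:location}

In this section we study the $(1:b)$ game on $[n]$ whose winning sets form a subfamily of a random $k$-uniform hypergraph. Both strategies use potentials of the kind introduced by Erd\H os and Selfridge~\cite{ES} and Beck~\cite{Beck82}. Combining a potential with pairings on endangered sets goes back to Beck's decomposition into a big game and a small game~\cite{BeckBook}. Choosing the pairs during the game by means of expansion is in the spirit of~\cite{Agg,FFP}.

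Put $q=b+1$ and $N=n/k$. Let $\tau=\tau(b)$ be a sufficiently large constant, independent of $k$, and fix $0<\gamma\le\tau^2$. Define $\pi$ by
\[
\pi n^k/k!=\gamma q^kN.
\]
In Lemma~\ref{lem:coupling} this corresponds to $d(p)=\gamma q^k$. Let $t_i=k/2^i$, and let $L\ge0$ be minimal with $t_L<2\tau$. For $0\le i<L$ put
\[
\ell_i=\left\lfloor\frac{t_i}{48\ln(4q)}\right\rfloor,\qquad\beta_i=t_i^2q^{-3\ell_i}.
\]
These $t_i$ form a geometric progression with terms at least $2\tau$. So for large $\tau$,
\begin{equation}\label{eq:sums}
\sum_{i<L}\frac4{\ell_i}\le\frac14,\qquad\sum_{i<L}q^{2\ell_i}\beta_i\le\frac1{40q^2}.
\end{equation}

\subsection{Tame families}
Let $\nu_i=\lceil(1-2^{-i})n/q\rceil$. For $i<L$, \emph{stage $i$} of the game consists of the rounds $\nu_i+1,\dots,\nu_{i+1}$. For $i\le L$, an \emph{$i$-position} is a pair $(M,W)$ of disjoint subsets of $[n]$ with $|M|=\nu_i$ and $|W|=n-q\nu_i$. These stand for Maker's vertices and the free vertices after $\nu_i$ rounds. Note that $t_iN-q<|W|\le t_iN$.

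A \emph{successor} of $(M,W)$ is an $(i+1)$-position $(M',W')$ with $M\sbst M'\sbst M\cup W$ and $W'\sbst W$. There are at most $3^{t_iN}$ successors. The \emph{weight} of a set $A$, when Maker's set is $M$, is $q^{-|A\stm M|}$.

\begin{definition}
Let $(M,W)$ be an $i$-position and let $\E$ be a family of $k$-subsets of $M\cup W$. If $i=L$, then $\E$ is \emph{tame} for $(M,W)$ if its total weight is at most $2\gamma N$. If $i<L$, then $\E$ is \emph{tame} for $(M,W)$ if the following hold.
\begin{enumerate}[(T1)]
\item For every $U\sbst W$ with $|U|\le N$, at most $4|U|/\ell_i$ members of $\E$ have at least $\ell_i$ vertices in $U$.
\item For every successor $(M',W')$, at most $t_iN$ members $A\in\E$ satisfy $|A\stm M'|\le6\ell_i$.
\item For every successor $(M',W')$, the family
\[
\{A\in\E: A\sbst M'\cup W',\ |A\stm M'|>6\ell_i\}
\]
can be made tame for $(M',W')$ by deleting members whose total weight, with respect to $M'$, is at most $\beta_iN$.
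\end{enumerate}
A family is called simply \emph{tame} if it is tame for $(\emptyset,[n])$.
\end{definition}

By downward induction, the empty family is tame for every position, and tameness passes to subfamilies.

\begin{lemma}\label{lem:tame}
Let $(M,W)$ be an $i$-position, and let $\E$ contain each $k$-subset of $M\cup W$ independently with probability $\pi$. Then \whp $\E$ is tame for $(M,W)$.
\end{lemma}

\begin{proof}
By symmetry, the probability in question is the same for all $i$-positions. For nonnegative numbers $(z_x)_{x\in M\cup W}$ with sum $\Sigma$ we have
\begin{equation}\label{eq:gen}
\Ex\sum_{A\in\E}\prod_{x\in A}z_x\le\frac{\pi\Sigma^k}{k!}=\gamma N\Big(\frac{q\Sigma}n\Big)^k\le\gamma N\exp\Big(\frac{q\Sigma-n}N\Big).
\end{equation}
Taking $z=1$ on $M$ and $z=1/q$ on $W$ shows that the expected total weight of $\E$ is at most $\gamma N$. Its variance is also at most $\gamma N$, so Chebyshev's inequality settles the case $i=L$. We proceed by downward induction. Let $i<L$, and write $t,\ell,\beta$ for $t_i,\ell_i,\beta_i$. Recall that $t\ge2\tau$ and $\gamma\le t^2$.

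\smallskip\noindent\emph{Property} (T1). Fix a nonempty $U$ and put $u=|U|/(tN)\le1/t$. Apply~\eqref{eq:gen} with $z=1/u$ on $U$ and $z=1$ elsewhere. The expected number of members with at least $\ell$ vertices in $U$ is then at most
\[
u^\ell\gamma N\ee^{2qt}\le u^{3\ell/4}N,
\]
because $t^2\ee^{2qt}\le t^{\ell/4}$ for large $t$. Since $4|U|/\ell\ge4uN$, the Chernoff bound shows that $U$ violates (T1) with probability at most $(u^{3\ell/4-1})^{4|U|/\ell}\le u^{2|U|}$. There are at most $(\ee/u)^{|U|}$ sets of this size. So (T1) fails with probability at most $\sum_{1\le j\le N}(\ee j/(tN))^j=o(1)$.

\smallskip\noindent\emph{Property} (T2). Fix a successor. Apply~\eqref{eq:gen} with $z=1$ on $M'$ and $z=1/(4q)$ on $W\stm M'$. Here $q\Sigma-n\le|W|/4-|W'|\le-tN/4+q$. So the expected number of members counted in (T2) is at most
\[
(4q)^{6\ell}\gamma N\ee^{-t/4+o(1)}\le t^2\ee^{-t/8+o(1)}N\le N.
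\]
This number exceeds $tN$ with probability at most $(\ee/t)^{tN}=o(3^{-tN})$. A union bound over the successors gives (T2).

\smallskip\noindent\emph{Property} (T3). Fix a successor, and let $X$ be the least total weight whose deletion makes the family in (T3) tame for $(M',W')$. By induction, \whp $X=0$. Since tameness passes to subfamilies, adding or removing one set changes $X$ by at most its weight. Only subsets of $M'\cup W'$ of weight at most $\rho=q^{-6\ell}$ matter, and their expected total weight is at most $\gamma N$. So Theorem~\ref{thm:BD} applies with $\pi\sum\omega^2\le\rho t^2N$. For $x=\beta N/2=t^2\sqrt\rho\,N/2$ it gives
\[
\Pr[|X-\Ex X|\ge x]\le2\exp\Big(-\frac{t^4\rho N^2/4}{3\rho t^2N}\Big)=2\ee^{-t^2N/12}.
\]
As \whp $X=0$, it follows that $\Ex X<x$. Hence $\Pr[X>\beta N]\le2\ee^{-t^2N/12}=o(3^{-tN})$, and a union bound gives (T3).
\end{proof}

\subsection{Marking}
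Let $\E$ be tame, and consider any play of the $(1:b)$ game. A member of $\E$ is \emph{alive} if it contains no vertex of Breaker. We \emph{mark} members by the following rules, which use only the moves made so far. Let $i<L$.
\begin{itemize}
\item After each move of Maker in stage $i$, mark every alive unmarked member with at most $6\ell_i$ free vertices.
\item At the end of stage $i$, mark alive unmarked members of total weight at most $\beta_iN$, so that the remaining ones form a tame family for the current position.
\end{itemize}
Let $(M_i,W_i)$ be the position after $\nu_i$ rounds, and let $\E_i$ be the family of members that are alive and unmarked once these rounds and their markings are complete. Thus $\E_0=\E$. Suppose that $\E_i$ is tame for $(M_i,W_i)$. Just before the second rule is applied, the alive unmarked members form exactly the family in (T3) for $\E_i$. So the rule can be followed, and every $\E_i$ is tame for $(M_i,W_i)$.

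For $i<L$, all members of $\E_i$ have more than $6\ell_i$ free vertices when stage $i$ begins. A member marked by the first rule therefore has weight exactly $q^{-6\ell_i}$ at that moment. By (T2), there are at most $t_iN$ such members in stage $i$. Measuring each weight at the time of marking, we conclude that
\begin{equation}\label{eq:marked}
\text{the members marked in stage $i$ have total weight at most $2\beta_iN$.}
\end{equation}

\subsection{Maker's side}

\begin{lemma}\label{lem:maker}
Let $\gamma=\tau^2$. Let $\E$ be a tame family with $|\E|\ge\gamma q^kN/2$, any two members of which share at most one vertex. Then Maker wins the $(1:b)$ game with winning sets $\E$.
\end{lemma}

\begin{proof}
Let $\Psi$ be the current total weight of the alive unmarked members, and let $\Psi(x)$ be the contribution of those containing $x$. Initially $\Psi\ge\tau^2N/2$. Maker always claims a free vertex $x$ maximizing $\Psi(x)$.

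Let $\omega$ be the largest weight of an alive unmarked member at the start of a round. Maker's move increases $\Psi$ by $b\Psi(x)$. For any other free vertex $y$ it increases $\Psi(y)$ by at most $b\omega$, since at most one member contains both $x$ and $y$. So Breaker's answer decreases $\Psi$ by at most $b(\Psi(x)+b\omega)$. Apart from marking, $\Psi$ thus loses at most $b^2\omega$ in the round.

Stage $i$ has at most $t_iN$ rounds, and in them $\omega\le q^{-6\ell_i}$. After round $\nu_L$ there are at most $2\tau N$ rounds, and in them $\omega\le1$. By~\eqref{eq:marked} and~\eqref{eq:sums}, the total loss is at most
\[
\sum_{i<L}(b^2+2)\beta_iN+2b^2\tau N\le(1+2b^2\tau)N<\tau^2N/2.
\]
Hence some member is alive at the end of the game, and Maker owns all its vertices.
\end{proof}

\subsection{Breaker's side}
In the next lemma, the set $Q$ will be the vertex set of the graph $F$ from Lemma~\ref{lem:clusters}.

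\begin{lemma}\label{lem:breaker}
Let $\gamma=q^{-\tau}$ and $k\ge2\tau$. Let $\E$ be tame, and let $Q$ be a set of at most $N/4$ vertices meeting each member of $\E$ in at most one vertex. Then Breaker wins the $(1:b)$ game with winning sets $\E$, even if his answers to Maker's moves in $Q$ are prescribed arbitrarily.
\end{lemma}

\begin{proof}
Here $L\ge1$. At the end of stage $L-1$ we additionally mark all members of $\E_L$. Their total weight is at most $2\gamma N$. The \emph{rank} of a marked member is the stage in which it was marked. The rank of an alive unmarked member is the current stage, where a stage begins as soon as the markings of the previous one are complete. An alive member of rank $i$ belongs to $\E_i$, and its free vertices lie in $W_i$.

Breaker maintains a growing set $Y$ of \emph{reserved} vertices, initially $Q$. Between rounds he may \emph{protect} a member by assigning to it a pair of its free vertices. These pairs are disjoint, and their union is $Y\stm Q$. A vertex is \emph{open} if it is free and not reserved. A member is \emph{active} if it is alive and not protected. Breaker will ensure the following before every move of Maker.
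\begin{itemize}
\item[(I)] Every active member of rank $i$ has more than $\ell_i$ open vertices.
\end{itemize}
This holds at the start, since $k-1>\ell_0$.

For a marked member $A$ of rank $i$, let $\hat A\sbst W_i$ be its set of free vertices at the time of marking. Let $g(A)$ count the vertices of $\hat A$ other than those that Maker has claimed while they were open. The \emph{danger} of $A$ is $q^{2\ell_i-g(A)}$. Initially it is $q^{2\ell_i}$ times the weight of $A$. By~\eqref{eq:marked} and~\eqref{eq:sums}, and since $\ell_{L-1}\le\tau/12$, the sum of all initial dangers is at most
\begin{equation}\label{eq:initial}
\sum_{i<L}2q^{2\ell_i}\beta_iN+2q^{2\ell_{L-1}}\gamma N\le\frac N{10q}.
\end{equation}

Breaker answers a move $x$ of Maker as follows.
\begin{enumerate}[(1)]
\item If $x\in Q$, he makes the prescribed move.
\item If $x$ lies in a pair, he claims the other vertex of the pair if it is free.
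\item If $x$ was open, he makes a \emph{greedy answer}. That is, $b$ times in succession, he claims an open vertex maximizing the total danger of the active marked members containing it.
\end{enumerate}
If necessary he completes his move arbitrarily. He then restores (I) as in Claim~\ref{cl:restore} below.

Let $\Phi$ be the total danger of the active marked members, plus the total danger of the members that were protected after being marked. Each of the latter is counted with its danger at the time of protection.

\begin{claim}\label{cl:danger}
At all times $\Phi\le N/10$.
\end{claim}

\begin{proof}
Apart from marking, $\Phi$ increases only when Maker claims an open vertex $x$. It then increases by $b$ times the total danger of the active marked members containing $x$. Call such a member \emph{old} if it was already marked at the time of Breaker's previous greedy answer, and \emph{new} otherwise.

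Throughout that answer $x$ was open, and the old members were active and had their present dangers. So each of Breaker's $b$ vertices decreased $\Phi$ by at least their total danger. This pays for the increase due to the old members. A new member still has its initial danger, and each member is new for at most one move. Hence $\Phi$ never exceeds $1+b=q$ times the sum of the initial dangers, and we are done by~\eqref{eq:initial}.
\end{proof}

\begin{claim}\label{cl:restore}
Breaker can restore (I) after every round, protecting at most $N/3$ members in the entire game.
\end{claim}

\begin{proof}
Suppose that this has been done so far, and let $O$ be the set of open vertices after the current round. Maker has claimed one vertex, so every active member of rank $i$ has at least $\ell_i$ vertices in $O$.

Breaker builds a batch $\cS$, initially empty. As long as some active member violates (I) with respect to the current $Y$, he \emph{selects} it, declares it protected and adds it to $\cS$. He then reassigns pairs inside $O$ to all members of $\cS$, in such a way that $Y$ keeps its vertices and gains exactly two. We show by induction that this is always possible.

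Let $s$ be the number of members selected so far in the game, including the one just selected. At this moment $|Y|=|Q|+2(s-1)\le N$. Consider any selected member $A$, and let $i$ be its rank when it was selected. It then had at most $\ell_i$ open vertices. Suppose that it also had fewer than $\ell_i$ vertices in $Y\cap W_i$. Then it had fewer than $2\ell_i$ free vertices, so it was marked. Every vertex counted by $g(A)$ was open or lay in $Y\cap W_i$, so $g(A)<2\ell_i$. Thus $A$ contributes at least $1$ to $\Phi$.

Every other selected member has, for some $i$, at least $\ell_i$ vertices in the current set $Y\cap W_i$ and belongs to $\E_i$. By Claim~\ref{cl:danger}, property (T1) of the families $\E_i$, and~\eqref{eq:sums},
\[
s\le\frac N{10}+\sum_{i<L}\frac{4|Y|}{\ell_i}\le\frac N{10}+\frac{|Q|+2s}4.
\]
Hence $s\le N/5+|Q|/2\le N/3$.

It remains to assign the pairs. Let $\cS'\sbst\cS$ and $U=O\cap\bigcup\cS'$. If $|U|>N$, then $|U|\ge2|\cS'|$ because $|\cS'|\le N/3$. If $|U|\le N$, then (T1) and~\eqref{eq:sums} give $|\cS'|\le|U|/4$, since a member of $\cS'$ of rank $i$ has at least $\ell_i$ vertices in $U\cap W_i$. So Hall's condition holds for matching two copies of each member of $\cS$ to its vertices in $O$. The previous assignment matches all but the two newest copies. Augmenting it twice along alternating paths matches these as well, and keeps all previously matched vertices matched.
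\end{proof}

Maker never claims both vertices of a pair, so he completes no protected member. By (I), every active member has at least two free vertices before each of his moves, so he completes no other member either.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proposition}\label{prop:bounds}
For every $b$ there are $c,C>0$ such that the following hold \whp in the $(1:b)$ vertex $H$-game on $G(n,p)$, for every $b$-global $H$ on $k$ vertices.
\begin{enumerate}[(a)]
\item Maker wins if $d(p)\ge Cq^k$.
\item Breaker wins if $k\ge4$ and $d(p)\le(1-\eps)/(k-1)$ for some fixed $\eps>0$.
\item Breaker wins if $d(p)\le cq^k$.
\end{enumerate}
\end{proposition}

\begin{proof}
By monotonicity we may assume equality in each condition on $d(p)$. Let $\E$ be the family of vertex sets of the solitary copies, and couple it inside $\cH$ as in Lemma~\ref{lem:coupling}.

For (a) take $C=\gamma=\tau^2$. By Lemma~\ref{lem:tame}, \whp $\cH$ is tame, and hence so is $\E$. Any two members of $\E$ share at most one vertex, and \whp $|\E|=(1+o(1))\gamma q^kN$. So Lemma~\ref{lem:maker} applies.

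For (b) and (c), let $F$ be given by Lemma~\ref{lem:clusters} and put $Q=V(F)$. Since $H$ is $b$-global, Breaker has a winning strategy on $F$, and he uses it to answer all moves in $Q$. It remains to block the family $\E'\sbst\E$ of vertex sets of the copies not contained in $F$. Each member of $\E'$ has at most one vertex in $Q$.

In (b), \whp every component of $\cH$ is a hypertree or is unicyclic~\cite{KL}. So any $s$ members of $\E'$ cover at least $(k-1)s$ vertices, of which at least $(k-2)s\ge2s$ lie outside $Q$. By Hall's theorem, the members of $\E'$ contain disjoint pairs outside $Q$, and Breaker wins by pairing.

In (c), if $k\ge2\tau$, then Lemmas~\ref{lem:tame} and~\ref{lem:breaker} show that $c=q^{-\tau}$ works. If $4\le k<2\tau$, then by (b) we may take $c=q^{-2\tau}/(4\tau)$. If $k=3$, then $H$ is a single edge or a triangle. In the latter case $b\ge2$, since the triangle is not $1$-global. Theorems~\ref{thm:Lar} and~\ref{thm:KMN} give constants for these two graphs. We let $c$ be the least of all these constants.
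\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:sharp} and~\ref{thm:location}]
Clearly (iii) implies (ii). Suppose that Maker wins on a sparse graph $F$. For every $c>0$, the graph $G(n,cn^{-1/m_1(H)})$ contains $F$ with probability bounded away from zero~\cite[Theorem~3.9]{JLR}. So (ii) implies (i).

Assume (i), and define $p^*$ by requiring that Maker wins on $G(n,p^*)$ with probability $1/2$. Proposition~\ref{prop:bounds} gives the bounds of Theorem~\ref{thm:location}, and in particular $p^*=\Theta(n^{-1/m_1(H)})$. Fix $0<\eps<1$. By Proposition~\ref{prop:boost}, \whp Maker wins at $(1+\eps)p^*$. Suppose that at $(1-\eps)p^*$ he wins with probability at least some $\delta>0$ for infinitely many $n$. By Proposition~\ref{prop:boost}, along these $n$ he then wins \whp at $p^*$, a contradiction. This proves (iii). Taking $j=b$ in the proposition shows that the threshold is the same when Breaker starts.

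The games of Theorem~\ref{thm:KMN} satisfy (ii). Finally, let $b\ge e(H)$ and let $F$ be sparse. Replace each edge of $F$ by $k-1$ parallel edges. Any $s$ vertices now span at most $e(H)s$ edges, so by Hall's theorem there is an orientation with all out-degrees at most $e(H)$. Breaker answers each move by claiming all its free out-neighbors. If Maker completes an $H$-copy by claiming $v$, then all parallel edges between $v$ and its neighbors in this copy point away from $v$. Hence $(k-1)\deg_H(v)\le e(H)$. But then $\varphi(H\stm v)=\deg_H(v)/m_1(H)\le1$, contradicting~\eqref{eq:kappa}. So $H$ is $b$-global.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clique}]
Sharpness follows from Theorem~\ref{thm:sharp}. For $H=K_k$ we have $d(p)=(pn^{2/k})^{\binom k2}/(k-1)!$. Proposition~\ref{prop:bounds}(b) gives $\liminf(p^*n^{2/k})^{\binom k2}\ge(k-2)!>1$. Theorem~\ref{thm:location} gives
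\[
\binom k2\ln\big(p^*n^{2/k}\big)=\ln((k-1)!)+k\ln(b+1)+O_b(1),
\]
and the estimate follows from Stirling's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $H$ be a single edge and define $p^*$ as above. By Theorem~\ref{thm:Lar}, $p^*=\Theta(n^{1-k})$, and sharpness follows from Proposition~\ref{prop:boost} as before. In a sparse graph any $s$ edges cover at least $(k-1)s\ge2s$ vertices. So by Hall's theorem Breaker wins the $(1:b)$ game on it by pairing. Thus $H$ is $b$-global, and Proposition~\ref{prop:bounds} applies. Since $p\binom nk=(1+o(1))d(p)n/k$, the bounds follow.
\end{proof}

\section{Concluding Remarks and Open Problems}\label{sec:concluding}

We have not proved that $d(p^*)$ converges as $n\to\infty$. This is the part of Larcher's conjecture that remains open. Since the bounds of Theorem~\ref{thm:location} depend on $H$ only through its order, it is natural to ask for more.

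\begin{question}
Let $H$ be a $b$-global graph on $k$ vertices. Does $d(p^*)$ tend to a limit $d_{k,b}$ depending only on $k$ and $b$? If so, does $d_{k,b}/(b+1)^k$ converge as $k\to\infty$?
\end{question}

Theorem~\ref{thm:sharp} reduces Breaker's side of Conjecture~3 in~\cite{KMN}, for strictly $1$-balanced graphs, to the deterministic question of which graphs are $b$-global. We have not attempted this classification.

Finally, our proof of sharpness does not cover two closely related games. In the edge version of the $H$-game, a petal is attached along an edge. The endpoints of this edge lie in many other $H$-copies, so the petal cannot be moved to a common root as in Lemma~\ref{lem:gadget}. In the Client-Waiter game, Client cannot choose to claim the center of a bouquet in the first round. It would be interesting to know whether these games have sharp thresholds as well.

\begin{thebibliography}{99}

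\bibitem{AM}
D. Achlioptas and C. Moore, ``On the 2-colorability of random hypergraphs'', Proceedings of RANDOM 2002, Lecture Notes in Computer Science 2483, 78--90.

\bibitem{Agg}
A. Aggarwal, A. Bar-Noy, D. Coppersmith, R. Ramaswami, B. Schieber, and M. Sudan, ``Efficient routing in optical networks'', Journal of the ACM 43 (1996), 973--1001.

\bibitem{Beck82}
J. Beck, ``Remarks on positional games I'', Acta Mathematica Academiae Scientiarum Hungaricae 40 (1982), 65--71.

\bibitem{BeckBook}
J. Beck, \textbf{Combinatorial Games: Tic-Tac-Toe Theory}, Cambridge University Press, 2008.

\bibitem{ES}
P. Erd\H os and J. L. Selfridge, ``On a combinatorial game'', Journal of Combinatorial Theory Series A 14 (1973), 298--301.

\bibitem{FFP}
P. Feldman, J. Friedman, and N. Pippenger, ``Wide-sense nonblocking networks'', SIAM Journal on Discrete Mathematics 1 (1988), 158--173.

\bibitem{Fri}
E. Friedgut, ``Sharp thresholds of graph properties, and the $k$-sat problem'', with an appendix by J. Bourgain, Journal of the American Mathematical Society 12 (1999), 1017--1054.

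\bibitem{FK}
E. Friedgut and M. Krivelevich, ``Sharp thresholds for certain Ramsey properties of random graphs'', Random Structures and Algorithms 17 (2000), 1--19.

\bibitem{Hat}
H. Hatami, ``A structure theorem for Boolean functions with small total influences'', Annals of Mathematics 176 (2012), 509--533.

\bibitem{JLR}
S. Janson, T. \L uczak, and A. Ruci\'nski, \textbf{Random Graphs}, Wiley, 2000.

\bibitem{KL}
M. Karo\'nski and T. \L uczak, ``The phase transition in a random hypergraph'', Journal of Computational and Applied Mathematics 142 (2002), 125--135.

\bibitem{KMN}
G. Kronenberg, A. Mond, and A. Naor, ``$H$-games played on vertex sets of random graphs'', arXiv:1901.00351.

\bibitem{Lar}
M. Larcher, ``Maker-Breaker games on random hypergraphs'', arXiv:2011.13217.

\bibitem{LRV}
T. \L uczak, A. Ruci\'nski, and B. Voigt, ``Ramsey properties of random graphs'', Journal of Combinatorial Theory Series B 56 (1992), 55--68.

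\bibitem{NSS}
R. Nenadov, A. Steger, and M. Stojakovi\'c, ``On the threshold for the Maker-Breaker $H$-game'', Random Structures and Algorithms 49 (2016), 558--578.

\bibitem{SS}
M. Stojakovi\'c and T. Szab\'o, ``Positional games on random graphs'', Random Structures and Algorithms 26 (2005), 204--223.

\bibitem{War}
L. Warnke, ``On the method of typical bounded differences'', Combinatorics, Probability and Computing 25 (2016), 269--299.

\end{thebibliography}
\end{document}
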